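\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{On induced subgraphs of derangement graphs with small maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang asked how small the maximum degree of an induced subgraph of a highly symmetric graph can be when the subgraph has one more vertex than a maximum independent set. In this paper, we answer this question asymptotically for the graphs behind the intersection theorems for permutations. We show the following.
\begin{enumerate}
\item For the derangement graph on $S_n$, the answer is $(1+O(n^{-2}))\frac{(n-1)!}{2e}$.
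\item For fixed $t$, the answer is $(1+o(1))\frac{(n-t)!}{2e}$ if adjacency means fewer than $t$ agreements, and $(1+o(1))\frac{(n-t)!}{2e(t-1)!}$ if it means exactly $t-1$ agreements.
\item Among induced subgraphs of the derangement graph with $\lambda(n-1)!$ vertices, the least maximum degree is $(\lambda-\lambda/\lceil\lambda\rceil+o(1))\frac{d_n}{n-1}$, uniformly for $0<\lambda\le n$. Here $d_n$ is the number of derangements.
\end{enumerate}
\end{abstract}

\section{Introduction}

Huang \cite{Hua19} proved the Sensitivity Conjecture by showing that any $2^{n-1}+1$ vertices of the $n$-cube induce a subgraph of maximum degree at least $\sqrt n$. At the end of his paper, he asked for the corresponding quantity in other highly symmetric graphs $G$: the least maximum degree of an induced subgraph on $\alpha(G)+1$ vertices, where $\alpha(G)$ is the independence number.

The answer depends strongly on the graph. Alon and Zheng \cite{AZ20} extended the square root bound to bipartite Cayley graphs of $\mathbb{Z}_2^n$, while Tandya \cite{Tan22} showed that the answer is $1$ for non-binary Hamming graphs. Popova \cite{Pop26} recently studied the question for product graphs. For Kneser graphs, whose independent sets are the intersecting families of $k$-sets, it was answered asymptotically by Frankl and Kupavskii \cite{FK20} when $n$ is large compared with $k^2$, and by Chau, Ellis, Friedgut and Lifshitz \cite{CEFL23} when $n$ is large compared with $k$.

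There is a parallel theory of intersecting families of permutations. For a finite nonempty set $L$ of nonnegative integers, let $\Gamma_n(L)$ be the graph on $S_n$ in which two permutations are adjacent if the number of points where they agree belongs to $L$. Thus $\Gamma_n(\{0\})$ is the \emph{derangement graph}. Put $t=\max L+1$. For large $n$ we have $\alpha(\Gamma_n(L))=(n-t)!$. This is due to Deza and Frankl \cite{DF77} for $L=\{0\}$, to Ellis, Friedgut and Pilpel \cite{EFP11} for $L=\{0,\dots,t-1\}$, and to Ellis and Lifshitz \cite{EL22} for $L=\{t-1\}$, which implies the general case. See also \cite{KZ24}. We study Huang's question for these graphs, together with its extension to larger sets.

\begin{Question}
Let $\Delta_L(n,m)$ be the least maximum degree of an induced subgraph of $\Gamma_n(L)$ with $m$ vertices. How large is $\Delta_L(n,m)$ when $m>(n-t)!$?
\end{Question}

\begin{remark}
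Balogh, Das, Liu, Sharifzadeh and Tran \cite{BDLST19} studied the least number of \emph{edges} in an induced subgraph of the derangement graph. This does not answer the question, since a point stabilizer together with one more permutation has average degree less than $1$. Their removal lemma, or the stability theorem of Ellis, Filmus and Friedgut \cite{EFF15}, can be used to get a lower bound $c(n-1)!$ with an unspecified small constant $c$. However, the optimal sets turn out to be far from every independent set.
\end{remark}

\subsection{Our Results}

Throughout, $L$ is fixed and $n\to\infty$. Let $P$ be a Poisson random variable with mean $1$ and define
\[
\kappa=\kappa(L)=\min_{0\le c\le t-1}\Pr[c+P\in L].
\]
This is positive because $t-1\in L$. In particular, $\kappa(\{0,\dots,t-1\})=1/e$ and $\kappa(\{t-1\})=1/(e(t-1)!)$. Our first result answers Huang's question for all the graphs $\Gamma_n(L)$.

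\begin{Thm}\label{huang}
We have $\Delta_L(n,(n-t)!+1)=(\kappa/2+o(1))(n-t)!$. For the derangement graph,
\[
\Delta_{\{0\}}(n,(n-1)!+1)=\bigl(1+O(n^{-2})\bigr)\frac{(n-1)!}{2e}.
\]
\end{Thm}

The first statement is a special case of the next theorem, which shows that a similar jump occurs whenever $m$ passes a fixed multiple of $(n-t)!$.

\begin{Thm}\label{first}
Fix an integer $s\ge1$. Let $m=\lambda(n-t)!$ with $s<\lambda\le s+1$, and put $\rho=\lambda/(s+1)$. Then, uniformly in $\lambda$,
\[
\Delta_L(n,m)=(\kappa s\rho+o(1))(n-t)!.
\]
\end{Thm}

For the derangement graph we find the second order term, and we treat all sizes at once. Let $d_n=n!/e+O(1)$ be the number of derangements and put $D=d_n/(n-1)$.

\begin{Thm}\label{second}
Let $m=\lambda(n-1)!$.
\begin{enumerate}
\item If $s\ge 1$ is a fixed integer, $s<\lambda\le s+1$ and $\rho=\lambda/(s+1)$, then
\[
\Delta_{\{0\}}(n,m)=\Bigl(s\rho-\frac{s(1-\rho)}{n}+O_s(n^{-2})\Bigr)D.
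\]
\item Uniformly for $0<\lambda\le n$, we have $\Delta_{\{0\}}(n,m)=(\lambda-\lambda/\lceil\lambda\rceil+o(1))D$.
\end{enumerate}
\end{Thm}

Since $(1-1/n)D=d_n/n$, the case $s=1$ of the first part gives the second statement of Theorem \ref{huang}.

The factor $s\rho$ also appears for Kneser graphs, and two ideas below come from \cite{CEFL23}. One is to construct examples by thinning $s+1$ maximum independent sets. The other is to prove lower bounds by locating these independent sets and applying expander mixing between them. We locate them by a different method, an entropy argument, which needs no eigenvalues and works for every $L$.

\subsection{Organization}
Section \ref{sec:pre} fixes notation and states the known results that we use. Section \ref{sec:upper} gives the constructions. We prove Theorem \ref{first} in Section \ref{sec:lower} and Theorem \ref{second} in Section \ref{sec:der}.

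\section{Preliminaries}\label{sec:pre}

We identify $\sigma\in S_n$ with its set of \emph{cells} $\{(i,\sigma(i)):i\in[n]\}$ in an $n\times n$ board, so that $|\sigma\cap\tau|$ is the number of agreements of $\sigma$ and $\tau$. For $F\subseteq S_n$, we write $\Delta(F)$ for the maximum degree of the subgraph induced by $F$. Logarithms are natural, and implicit constants may depend on $L$ and on other fixed parameters.

\begin{Def}[Cosets and density]
If $S$ is a set of $t$ cells in distinct rows and distinct columns, then $T_S=\{\sigma\in S_n:S\subseteq\sigma\}$ is a \emph{$t$-coset}. The \emph{density} of $F$ in $T_S$ is $|F\cap T_S|/(n-t)!$. We write $T_{ij}$ for the $1$-coset of the cell $(i,j)$.
\end{Def}

Every $t$-coset is independent in $\Gamma_n(L)$. Two distinct $t$-cosets have at most $(n-t-1)!$ common elements.

\begin{Prop}\label{coset}
If $|\sigma\cap S|=c<t$, then $\sigma$ has $(\Pr[c+P\in L]+o(1))(n-t)!$ neighbors in $T_S$.
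\end{Prop}
\begin{proof}
Delete the rows and columns of $S$. At least $n-2t$ cells of $\sigma$ remain, and we can complete them to a permutation $\sigma'$ of the smaller board by adding at most $t$ cells. A uniformly random permutation of this board uses an added cell with probability $O(1/n)$. Its number of agreements with $\sigma'$ is distributed as its number of fixed points, which converges to $P$.
\end{proof}

We use two concentration inequalities. The first is Hoeffding's \cite{Hoe63}: if $X$ counts the marked elements in a uniformly random $m$-subset of a finite set, then each of the events $X\ge\E X+u$ and $X\le\E X-u$ has probability at most $e^{-2u^2/m}$. The second is a rescaling of \cite[Proposition 1.1]{Cha07}.

\begin{Thm}[Chatterjee]\label{conc}
Let $a_{ij}\in[0,\theta]$ for $i,j\in[n]$, let $\pi$ be uniform in $S_n$, and let $X=\sum_i a_{i\pi(i)}$. For all $u>0$,
\[
\Pr[|X-\E X|\ge u]\le2\exp\Bigl(-\frac{u^2}{\theta(4\E X+2u)}\Bigr).
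\]
\end{Thm}

Let $A_n$ be the adjacency matrix of the derangement graph. Let $V_1$ be the space of linear combinations of the indicators $1_{T_{ij}}$ that have sum zero. The following is needed only in Section \ref{sec:der}.

\begin{Thm}[Renteln \cite{Ren07}, Ellis \cite{Ell12}]\label{spec}
The matrix $A_n$ acts as $d_n$ on constant functions and as $-D$ on $V_1$. On the orthogonal complement of these two spaces, its norm is $O(d_n/n^2)$.
\end{Thm}

Finally, each $\sigma\notin T_{ij}$ has exactly $D$ neighbors in $T_{ij}$ in the derangement graph. Indeed, by symmetry its $d_n$ neighbors are divided equally among the $n-1$ possible values at $i$.

\section{Degree upper bound}\label{sec:upper}

\begin{Lemma}\label{sample}
If $W\subseteq S_n$ and $1\le m\le|W|$, then there is $F\subseteq W$ with $|F|=m$ and $\Delta(F)\le\frac{m}{|W|}\Delta(W)+n\sqrt m$.
\end{Lemma}
\begin{proof}
Choose $F$ uniformly at random. By Hoeffding's inequality, a given $\sigma\in W$ has more than the stated number of neighbors in $F$ with probability at most $e^{-2n^2}<1/n!$.
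\end{proof}

The error $n\sqrt m\le n\sqrt{n!}$ is $o((n-t)!/n^2)$, so it is negligible in all our estimates.

\begin{Prop}\label{upper}
The upper bounds in Theorems \ref{first} and \ref{second} hold.
\end{Prop}
\begin{proof}
For Theorem \ref{first}, let $c$ attain the minimum in the definition of $\kappa$. For $0\le a\le s$, put
\[
R_a=\{(i,i):1\le i\le c\}\cup\{(i,i+at):c<i\le t\},
\]
and let $W$ be the union of the $s+1$ disjoint cosets $T_{R_a}$. If $\sigma\in T_{R_a}$ and $b\ne a$, then $|\sigma\cap R_b|=c$. Hence $\Delta(W)=(\kappa s+o(1))(n-t)!$ by Proposition \ref{coset}. Now apply Lemma \ref{sample}, where $m/|W|=\rho$.

For the derangement graph, the set $W=T_{11}\cup\dots\cup T_{1\lceil\lambda\rceil}$ has $\Delta(W)=(\lceil\lambda\rceil-1)D$. Lemma \ref{sample} gives, uniformly in $\lambda$,
\begin{equation}\label{plain}
\Delta_{\{0\}}(n,m)\le\bigl(\lambda-\lambda/\lceil\lambda\rceil+o(n^{-2})\bigr)D.
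\end{equation}
This proves the upper bound in Theorem \ref{second}(2).

For Theorem \ref{second}(1), put $h=\lceil\rho(n-1)\rceil$. If $h>n-s-1$, then $1-\rho=O(1/n)$ and \eqref{plain} suffices. Otherwise, choose $H\subseteq[n]\setminus[s+1]$ of size $h$ and let
\[
W=\{\sigma:\sigma(1)\in[s+1],\ \sigma(2)\in H\},\qquad\text{so that}\qquad \frac{m}{|W|}=\frac{\rho(n-1)}h\le1 .
\]
Fix $\sigma\in W$ and $b\in[s+1]\setminus\{\sigma(1)\}$. We sort the $D$ neighbors $\tau$ of $\sigma$ in $T_{1b}$ according to $j=\tau(2)$, which takes the $n-2$ values outside $\{b,\sigma(2)\}$. Given $j$, the rest of $\tau$ is a permutation of an $(n-2)\times(n-2)$ board. It must avoid $n-4$ cells of $\sigma$ if $j\ne\sigma(1)$, and $n-3$ cells if $j=\sigma(1)$. The number of such permutations depends only on the number of cells to be avoided, and lies between $d_{n-2}$ and $d_{n-2}+2(n-3)!$. So each $j\ne\sigma(1)$ accounts for $D/(n-2+O(1/n))$ neighbors, and
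\[
\frac m{|W|}\Delta(W)=\frac{\rho(n-1)}h\cdot\frac{s(h-1)D}{n-2+O(1/n)}
=\Bigl(s\rho-\frac{s(1-\rho)}n+O(n^{-2})\Bigr)D.
\]
Lemma \ref{sample} completes the proof.
\end{proof}

\section{Degree lower bound}\label{sec:lower}

\subsection{Proof strategy for our degree lower bound}
In this section, $F\subseteq S_n$ has at least $(n-t)!$ elements, $\sigma$ and $\tau$ are independent and uniform in $F$, and $p_{ij}=\Pr[\sigma(i)=j]$. We show that, apart from a bounded number of rows, $\sigma$ and $\tau$ agree in the same way as two uniformly random permutations. A member of $F$ can therefore have small degree only if it agrees with many other members in at least $t$ of the exceptional rows. This places it in a $t$-coset where $F$ is dense.

We repeatedly use the fact that if $g\ge0$ and $\pi$ is uniform in $S_n$, then
\begin{equation}\label{transfer}
\E g(\sigma)\le n^t\,\E g(\pi).
\end{equation}
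All estimates in this section are uniform in $F$.

\subsection{The Poisson lemma}

\begin{Lemma}\label{moment}
Fix $\varepsilon>0$ and let $n$ be large. At most $(2t+1)/\varepsilon$ cells have $p_{ij}\ge\varepsilon$, and
\[
\sum_{p_{ij}<\varepsilon}p_{ij}^2\le1+(2t+2)\varepsilon .
\]
\end{Lemma}
\begin{proof}
Let $B$ be a set of at most $\sqrt n$ cells. Every integer $y\ge0$ satisfies $y\le2t+\binom y{2t+1}$. Thus \eqref{transfer} gives
\[
\sum_{(i,j)\in B}p_{ij}=\E|\sigma\cap B|\le2t+n^t\binom{|B|}{2t+1}\frac{(n-2t-1)!}{n!}\le2t+O(n^{-1/2}).
\]
Put $\theta=n^{-1/4}$. By this inequality, fewer than $\lfloor\sqrt n\rfloor$ cells have $p_{ij}\ge\theta$. We may therefore take $B$ to be the set of all these cells, and we get $\sum_{p_{ij}\ge\theta}p_{ij}\le2t+1$. This proves the first claim. It also shows that the cells with $\theta\le p_{ij}<\varepsilon$ contribute at most $(2t+1)\varepsilon$ to the sum of squares.

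For the other cells, let $X(\pi)$ be the sum of $p_{ij}$ over the cells of $\pi$ with $p_{ij}<\theta$. Then $0\le X\le n$ and $\E X(\pi)\le1$. By Theorem \ref{conc} and \eqref{transfer},
\[
\sum_{p_{ij}<\theta}p_{ij}^2=\E X(\sigma)\le1+\frac\varepsilon2+n^{t+1}e^{-\Omega(n^{1/4})}\le1+\varepsilon .\qedhere
\]
\end{proof}

Let $K$ be the set of rows that contain a cell with $p_{ij}\ge\varepsilon$, and let $k=|K|\le(2t+1)/\varepsilon$. Let $Y$ and $Z$ be the numbers of agreements of $\sigma$ and $\tau$ in the rows inside and outside $K$, respectively. The last step of the next proof is the standard coupling for sums of dependent indicators (cf.\ \cite{Ser75}).

\begin{Lemma}[Poisson lemma]\label{poisson}
Fix $\varepsilon>0$ and let $n$ be large. We can couple $(\sigma,\tau)$ with a random variable $Z'\sim\mathrm{Bin}(n-k,1/n)$, independent of $(\sigma|_K,\tau|_K)$, so that $\Pr[Z\ne Z']\le(2t+3)\varepsilon$.
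\end{Lemma}
\begin{proof}
Assume that $K=[k]$, and reveal $\sigma$ and $\tau$ one row at a time. Just before row $i$ is revealed, let $U_i$ be the set of the $m_i=n-i+1$ columns not yet used by $\sigma$, and let $q_i$ be the conditional distribution of $\sigma(i)$. Let
\[
r_i=\sum_{j\in U_i}(1/m_i-q_i(j))_+
\]
be the total variation distance between $q_i$ and the uniform distribution on $U_i$. Define $U_i',q_i',r_i'$ in the same way for $\tau$. The conditional probability of an agreement in row $i$ is $h_i=\sum_jq_i(j)q_i'(j)$. We claim that
\begin{equation}\label{deficit}
\E\sum_{i=1}^n(1/n-h_i)_+=o(1).
\end{equation}
This follows from three observations.
\begin{enumerate}
\item For $x,y,u\ge0$ we have $xy\ge u^2-u(u-x)_+-u(u-y)_+$. Taking $u=1/m_i$ and summing over $U_i\cap U_i'$ gives
\[
h_i\ge\frac{|U_i\cap U_i'|}{m_i^2}-\frac{r_i+r_i'}{m_i}.
\]
\item By the chain rule for entropy, the expected relative entropies of the $q_i$ with respect to the uniform distributions on the $U_i$ add up to $\log(n!/|F|)\le t\log n$. Pinsker's inequality and Cauchy--Schwarz give $\E\sum_ir_i\le\sqrt{tn\log n}$. The same holds for the $r_i'$.
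\item With probability $1-o(1)$ we have $|U_i\cap U_i'|\ge m_i^2/n-n^{2/3}$ for every $i$. Indeed, for two independent uniform elements of $S_n$ this fails with probability at most $ne^{-2n^{1/3}}$ by Hoeffding's inequality. Passing to $F\times F$ multiplies this probability by at most $n^{2t}$.
\end{enumerate}
On the event in the third observation, the rows with $m_i\ge n^{3/4}$ contribute at most
\[
\sum_{m_i\ge n^{3/4}}\frac{n^{2/3}}{m_i^2}+n^{-3/4}\sum_i(r_i+r_i')
\]
to the sum in \eqref{deficit}, and this has expectation $o(1)$. For the remaining rows, and outside this event, we use $(1/n-h_i)_+\le1/n$. This proves \eqref{deficit}.

On the other hand, $\E\sum_{i>k}h_i=\E Z=\sum_{i>k}\sum_jp_{ij}^2\le1+(2t+2)\varepsilon$ by Lemma \ref{moment}. Therefore
\[
\E\sum_{i>k}|h_i-1/n|=\E Z-\frac{n-k}n+2\,\E\sum_{i>k}(1/n-h_i)_+\le(2t+2)\varepsilon+o(1).
\]
Now generate the rows $i>k$ using independent uniform variables $\xi_i\in[0,1]$. Declare row $i$ to be an agreement if and only if $\xi_i\le h_i$, and then sample $(\sigma(i),\tau(i))$ from the corresponding conditional distribution. Let $Z'=|\{i>k:\xi_i\le1/n\}|$. It has the required distribution, it is independent of the first $k$ rows, and $\Pr[Z\ne Z']\le\E\sum_{i>k}|h_i-1/n|$.
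\end{proof}

\subsection{Finding the dense cosets}

\begin{Lemma}\label{dense}
Fix $C\ge 1$ and $\gamma>0$, and let $n$ be large. Suppose that $|F|=\lambda(n-t)!$ with $1\le\lambda\le C$, and define $\beta$ by $\Delta(F)=\kappa(\lambda-\beta)(n-t)!$. Then all but at most $\gamma(n-t)!$ members of $F$ lie in a $t$-coset in which $F$ has density at least $\beta-\gamma$.
\end{Lemma}
\begin{proof}
We may assume that $\beta>\gamma$. Take $\varepsilon=\kappa\gamma^2/((2t+4)C^2)$, and let $K,Y,Z,Z'$ be as above. In this proof we only consider cosets $T_S$ for which all rows of $S$ lie in $K$, and we write $a_S$ for the density of $F$ in $T_S$. Let $G$ be the set of members of $F$ that lie in no such coset with $a_S\ge\beta-\gamma$. It is enough to show that $|G|\le\gamma(n-t)!$.

If $Y\ge t$, then $\sigma$ and $\tau$ lie in a common coset $T_S$. Hence
\[
\Pr[Y\ge t\mid\sigma]\le\frac1\lambda\sum_{S\subseteq\sigma}a_S .
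\]
Since $\sum_Sa_S=\binom kt\lambda$, there are $O(n^{1/4})$ sets $S$ with $a_S\ge n^{-1/4}$. The number of permutations containing two of them is $O(n^{1/2})(n-t-1)!=o(|F|)$. For every other $\sigma\in G$, we have $\sum_{S\subseteq\sigma}a_S\le\beta-\gamma+\binom ktn^{-1/4}$. Writing $g=|G|/|F|$, we obtain
\[
\Pr[\sigma\in G,\ Y<t]\ge g\Bigl(1-\frac{\beta-\gamma}\lambda\Bigr)-o(1).
\]
Both $Y$ and the event $\sigma\in G$ are determined by $(\sigma|_K,\tau|_K)$. Also, $\Pr[c+Z'\in L]\ge\kappa-o(1)$ for each $0\le c<t$. Lemma \ref{poisson} now gives
\[
\Pr[\sigma\in G,\ Y+Z\in L]\ge\kappa g\Bigl(1-\frac{\beta-\gamma}\lambda\Bigr)-(2t+3)\varepsilon-o(1).
\]
The left side is at most $g\Delta(F)/|F|=\kappa g(1-\beta/\lambda)$. Thus $\kappa g\gamma/\lambda\le(2t+4)\varepsilon$, and the choice of $\varepsilon$ gives $g\lambda\le\gamma$.
\end{proof}

\begin{Thm}\label{structure}
Fix an integer $s\ge1$ and $0<\gamma\le\kappa/(10(s+2))$, and let $n$ be large. Suppose that $|F|=\lambda(n-t)!$ with $s<\lambda\le s+1$, put $\rho=\lambda/(s+1)$, and assume that $\Delta(F)\le\kappa(s\rho+\gamma)(n-t)!$. Then the following hold.
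\begin{enumerate}
\item There are $s+1$ distinct $t$-cosets, in each of which $F$ has density at least $\rho-2\gamma$, that cover all but at most $\gamma(n-t)!$ members of $F$.
\item $\Delta(F)\ge\kappa(s\rho-2\gamma)(n-t)!$.
\end{enumerate}
\end{Thm}
\begin{proof}
Define $\beta$ as in Lemma \ref{dense}. Since $s\rho=\lambda-\rho$, we have $\beta\ge\rho-\gamma$. Let $r$ be the number of $t$-cosets in which $F$ has density at least $\beta-\gamma$. By Lemma \ref{dense}, they cover all but at most $\gamma(n-t)!$ members of $F$. We claim that $r=s+1$.

Suppose that $r\ge s+2$. Distinct cosets share $o((n-t)!)$ elements, so $(s+2)(\rho-2\gamma)\le(s+1)\rho+o(1)$. This gives $\rho\le1/5+o(1)$, whereas $\rho>1/2$.

Suppose that $r\le s$. The densities of $F$ in these cosets add up to at least $\lambda-\gamma>s-\gamma$. So $r=s$, $\lambda\le s+\gamma$, and the cosets contain at most $\gamma(n-t)!$ permutations outside $F$. Since $\lambda>s$, some member of $F$ lies in none of the cosets. By Proposition \ref{coset}, it has at least $(\kappa s-\gamma-o(1))(n-t)!$ neighbors in $F$. However, $s\rho\le s(s+\gamma)/(s+1)\le s-\frac12+\gamma$. The assumption on $\Delta(F)$ then gives $\kappa/2\le3\gamma+o(1)$, which is false.

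Hence $r=s+1$, which proves the first statement. Moreover, $(s+1)(\beta-\gamma)\le\lambda+o(1)$. Thus $\beta\le\rho+2\gamma$, which is the second statement.
\end{proof}

Since $\gamma$ can be arbitrarily small, Theorem \ref{structure} and Proposition \ref{upper} prove Theorem \ref{first}.

\section{A sharper bound for the derangement graph}\label{sec:der}

From now on $L=\{0\}$, and we write $\mu(X)=|X|/(n-1)!$. For nonempty $X$, let $\delta(X,Y)$ be the average number of neighbors in $Y$ of a member of $X$, divided by $D$.

\subsection{Edges between two cosets}

\begin{Lemma}\label{singular}
Let $T$ and $T'$ be distinct $1$-cosets. Let $g$ and $h$ be real functions with sum zero, supported on $T\setminus T'$ and $T'\setminus T$ respectively. Then
\[
|g^{\top}A_nh|\le\bigl(1/n+O(n^{-2})\bigr)D\,\|g\|_2\|h\|_2 .
\]
\end{Lemma}
\begin{proof}
Let $T=T_{ij}$ and $T'=T_{i'j'}$. From $\sigma\in T$, delete the cell $(i,j)$. From $\tau\in T'$, delete the cell $(i',j')$, and then rename row $i$ as $i'$ and column $j$ as $j'$. This identifies each coset with the set of permutations of the board without row $i$ and column $j$, which we call $S_{n-1}$. Call row $i'$ \emph{special} if $i'\ne i$, and call column $j'$ \emph{special} if $j'\ne j$.

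Let $\sigma\in T\setminus T'$ and $\tau\in T'\setminus T$. They have no common cell in rows $i,i'$ or in columns $j,j'$. So they are adjacent if and only if every common cell of their images lies in a special line. If there are two special lines, neither image contains the cell where they cross. On these pairs, therefore, $A_n$ coincides with
\[
A_{n-1}+R+C+Q.
\]
Here $R$, $C$ and $Q$ are the $0/1$ matrices on $S_{n-1}$ recording that the common cells are, respectively, a single cell in the special row, a single cell in the special column, or exactly two cells with one in each. A matrix that refers to a nonexistent special line is zero.

Let $\Pi$ be the orthogonal projection onto the space $V_1$ of $S_{n-1}$. On functions with sum zero, the following hold up to errors of operator norm $O(d_{n-2}/n)$.
\begin{enumerate}
\item $A_{n-1}=-d_{n-2}\Pi$, by Theorem \ref{spec}.
\item $R=d_{n-2}\Pi_R$, where $\Pi_R$ projects onto the functions with sum zero that depend only on the cell in the special row. This is because $R$ is block diagonal with blocks $A_{n-2}$, one for each cell of that row. In the same way, $C=d_{n-2}\Pi_C$. If a special line does not exist, its projection is zero.
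\item $Q=0$, since $Q$ is symmetric with row sums at most $d_{n-3}$.
\end{enumerate}
The ranges of $\Pi_R$ and $\Pi_C$ lie in $V_1$. Hence $-\Pi\preceq\Pi_R+\Pi_C-\Pi\preceq\Pi$, and the middle operator has norm at most $1$. The lemma follows because $d_{n-2}=(1/n+O(n^{-2}))D$.
\end{proof}

\begin{Cor}\label{mixing}
Let $\emptyset\ne X\subseteq T\setminus T'$ and $Y\subseteq T'\setminus T$. Put $\nu=\mu(T\setminus T')$, which is $1$ if the cosets are disjoint and $1-\frac1{n-1}$ otherwise. Then
\[
\delta(X,Y)\ge\frac{\mu(Y)}\nu-\bigl(1/n+O(n^{-2})\bigr)\sqrt{\frac{\mu(Y)(1-\mu(X))(1-\mu(Y))}{\mu(X)}}.
\]
\end{Cor}
\begin{proof}
Let $g=1_X-\frac{\mu(X)}\nu1_{T\setminus T'}$ and $h=1_Y-\frac{\mu(Y)}\nu1_{T'\setminus T}$. The bipartite graph between $T\setminus T'$ and $T'\setminus T$ is $D$-regular, so $1_X^{\top}A_n1_Y=D|X|\mu(Y)/\nu+g^{\top}A_nh$. Apply Lemma \ref{singular}, using $\|g\|_2^2\le|X|(1-\mu(X))$ and $\|h\|_2^2\le|Y|(1-\mu(Y))$.
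\end{proof}

\subsection{Proof of Theorem \ref{second}}

Fix $s$, let $\mu(F)=\lambda\in(s,s+1]$ and put $\rho=\lambda/(s+1)$. To prove the lower bound in the first part, we may assume that $\Delta(F)\le s\rho D$. Since $D=(1/e+o(1))(n-1)!$, Theorem \ref{structure} applies with $\gamma=1/(10e(s+2))$. Let $T_1,\dots,T_{s+1}$ be the cosets that it provides, and let $F'=F\cap(T_1\cup\dots\cup T_{s+1})$.

\begin{Lemma}\label{outside}
We have $\mu(F\setminus F')=O(n^{-2})$.
\end{Lemma}
\begin{proof}
Put $\lambda'=\mu(F')\ge\lambda-\gamma$ and $a_{ij}=\mu(F'\cap T_{ij})$. All row and column sums of $(a_{ij})$ equal $\lambda'$. It follows that
\[
f_1(\sigma)=\frac{n-1}n\Bigl(\sum_ia_{i\sigma(i)}-\lambda'\Bigr)
\]
lies in $V_1$ and has average $a_{ij}-\lambda'/n$ on each $T_{ij}$. The function $1_{F'}-\lambda'/n$ has the same averages, so $f_1$ is the projection of $1_{F'}$ onto $V_1$. By Theorem \ref{spec},
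\[
\frac1DA_n1_{F'}=\frac{n-1}n\lambda'-f_1+w,\qquad\text{where }\|w\|_2^2=O(n^{-2})|F'|.
\]
Let $X(\sigma)$ be the sum of $a_{ij}$ over the cells of $\sigma$ other than the $s+1$ cells that define $T_1,\dots,T_{s+1}$. If $\sigma\in F\setminus F'$, then the bound on $\Delta(F)$ gives
\[
\frac{n-1}n\bigl(2\lambda'-X(\sigma)\bigr)+w(\sigma)\le\lambda-\rho\le\lambda'+\gamma-\frac12 .
\]
For large $n$, this forces $X(\sigma)\ge\lambda'+\frac18$ or $|w(\sigma)|\ge\frac18$. The permutations with the second property form a set of $\mu$-measure $O(n^{-2})$. Each entry used in $X$ is at most $(s+1)/(n-1)$, and the mean of $X$ over $S_n$ is at most $\lambda'$. By Theorem \ref{conc}, the permutations with the first property form a set of $\mu$-measure $e^{-\Omega(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The upper bounds are in Proposition \ref{upper}. We continue with the set $F$ above. Let $G_a$ consist of the members of $F$ that lie in $T_a$ and in no other $T_b$. Let $G_{bc}$ consist of those that lie in exactly the two cosets $T_b$ and $T_c$. Write $\alpha_a=\mu(G_a)$, $x_{bc}=\mu(G_{bc})$ and $x=\sum_{b<c}x_{bc}$. Let $\ell$ be the number of intersecting pairs among the cosets, and let $\ell_a$ be the number of these pairs that contain $T_a$.

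We have $x\le\ell/(n-1)$ and $\alpha_a\ge\rho-2\gamma-o(1)\ge1/3$. Three distinct cosets meet in a set of measure $O(n^{-2})$, so Lemma \ref{outside} gives
\begin{equation}\label{total}
\sum_a\alpha_a+x=\lambda-O(n^{-2}).
\end{equation}
By Corollary \ref{mixing},
\[
\lambda-\rho\ge\sum_{b\ne a}\delta(G_a,G_b)\ge\lambda-\alpha_a-O(1/n).
\]
Thus $\alpha_a\ge\rho-O(1/n)$ for every $a$, and then \eqref{total} gives $\alpha_a=\rho+O(1/n)$ for every $a$.

We now apply Corollary \ref{mixing} again with $X=G_a$. For $Y$ we take each $G_b$ with $b\ne a$, and each $G_{bc}\subseteq T_b\setminus T_a$ with $a\notin\{b,c\}$. This yields
\[
\frac{\Delta(F)}D\ge\sum_{b\ne a}\alpha_b+\frac{\ell_a\rho}n-\frac{s(1-\rho)}n+\sum_{\substack{b<c\\ a\notin\{b,c\}}}x_{bc}-O(\eta).
\]
Here $\eta=n^{-2}$ if $s=1$ or $\ell=0$, because then no nonempty $G_{bc}$ is used. Otherwise $\eta=n^{-3/2}$. Averaging over $a$ and using \eqref{total}, we get
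\begin{align*}
\frac{\Delta(F)}D&\ge s\rho-\frac{s(1-\rho)}n+\frac{2\ell\rho/n-x}{s+1}-O(\eta)\\
&\ge s\rho-\frac{s(1-\rho)}n+\frac{\ell(2\rho-1)}{(s+1)n}-O(\eta).
\end{align*}
The term containing $\ell$ is nonnegative, since $\rho>1/2$. If $s\ge2$ and $\ell\ge1$, then $\rho>2/3$, so this term has order $1/n$ and absorbs the error $O(n^{-3/2})$. This proves the first part.

For the second part, note that $-D$ is the least eigenvalue of $A_n$ for large $n$, by Theorem \ref{spec}. So every $F$ with $\mu(F)=\lambda$ satisfies Hoffman's bound
\[
\frac{\Delta(F)}D\ge\delta(F,F)\ge(n-1)\frac\lambda n-\Bigl(1-\frac\lambda n\Bigr)=\lambda-1 .
\]
This is within $1/\lceil\lambda\rceil$ of $\lambda-\lambda/\lceil\lambda\rceil$. Given $\varepsilon>0$, it therefore gives the lower bound with error at most $\varepsilon$ whenever $\lceil\lambda\rceil\ge1/\varepsilon$. The first part covers the finitely many other values $\lceil\lambda\rceil\ge2$, and the case $\lambda\le1$ is trivial.
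\end{proof}

\section{Conclusions and open problems}

We have shown that in each graph $\Gamma_n(L)$, passing the independence number by one vertex raises the least maximum degree from $0$ to $(\kappa(L)/2+o(1))(n-t)!$. By Theorem \ref{structure}, every asymptotically optimal set of this size consists of about half of each of two $t$-cosets, up to a negligible remainder. For the derangement graph our estimate has relative error $O(n^{-2})$, but we have not found the exact value.

\begin{Question}
What is the next term in the expansion of $\Delta_{\{0\}}(n,(n-1)!+1)$?
\end{Question}

Our proofs keep $t$ fixed, whereas the independence numbers are also known when $t$ grows with $n$ \cite{KZ24}.

\begin{Question}
For $L=\{0,\dots,t-1\}$, how fast can $t$ grow with $n$ while $\Delta_L(n,(n-t)!+1)=(1+o(1))(n-t)!/(2e)$ remains true?
\end{Question}

\end{document}
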